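\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Go}{G_{\mathrm{opp}}}
\newcommand{\Gs}{G_{\mathrm{same}}}

\title{Analytic all-order calculation of the leading-$N_f$ energy-energy correlation in gluon-initiated Higgs decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a generic angle, the energy-energy correlation (EEC) in gluon-initiated Higgs decays is known analytically through next-to-leading order (NLO). We calculate its leading term in the number of light flavors, $\alpha_s^nN_f^n$, for every $n$ and at all angles, including the endpoint distributions. The result is a closed generating function built from Gauss hypergeometric functions. It reproduces the known LO and NLO coefficients and gives the $N_f^3$ part of the NNLO correction in terms of classical polylogarithms. To our knowledge, this is the first complete color component of a QCD EEC obtained analytically beyond NLO. We also determine the function space at every order, the collinear and back-to-back limits, and the large-order behavior. The components with fewer powers of $N_f$ are not calculated.
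\end{abstract}

\section{Introduction}
\label{sec:intro}

A future $e^+e^-$ Higgs factory would give access to event shapes in a color-singlet decay to gluons. Among these observables, the energy-energy correlation (EEC)~\cite{Basham} is especially well suited to analytic calculations. In the Higgs Effective Field Theory (HEFT) the decay is induced by the interaction $-\frac14\lambda H\,\mathrm{Tr}(G^{\mu\nu}G_{\mu\nu})$~\cite{Inami}, and the Higgs EEC is
\begin{equation}
\frac{d\Sigma_H}{dz}=\sum_{i,j}\int d\Gamma\,\frac{E_iE_j}{m_H^2}\,\delta(z-z_{ij}),
\qquad z=\frac{1-\cos\chi}{2},\qquad z_{ij}=\frac{1-\cos\theta_{ij}}{2}.
\end{equation}
The sum runs over ordered pairs of massless partons and includes $i=j$. We write the total width as $\Gamma_{\rm tot}=\Gamma_0K(\mu)$, where $\Gamma_0$ is the Born width evaluated with the $\overline{\rm MS}$ coefficient $\lambda(\mu)$. For $0<z<1$ and $\mu=m_H$ the perturbative series has the form
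\begin{equation}
\frac{1}{\Gamma_{\rm tot}}\frac{d\Sigma_H}{d\cos\chi}
=\frac1K\sum_{n\ge1}\Big(\frac{\alpha_s}{2\pi}\Big)^n
\Big[(N_fT_f)^n\,\CC_n(z)+\mathcal O(N_f^{n-1})\Big],
\label{eq:series}
\end{equation}
with $N_f$ light flavors and $T_f=1/2$.

Luo, Shtabovenko, Yang and Zhu~\cite{Luo} calculated all color components for $n=1,2$, using the method developed for $e^+e^-$ annihilation in~\cite{Dixon18}. In their notation $\CC_1=A_{H,N_f}$ and $\CC_2=B_{H,N_f^2}$. They left the NNLO correction as an open problem. Since then the Yukawa-induced decay has been calculated at NLO~\cite{Gao}, and numerical NNLO predictions have appeared for the classical event shapes in Higgs decays~\cite{Fox}. Analytic progress on the Higgs EEC at higher orders has concentrated on the endpoints: the leading powers at $\mathcal O(\alpha_s^3)$ are known for $z\to0$~\cite{DMZ} and for $z\to1$~\cite{EMV}. The full angular dependence at NNLO is known in $\mathcal N=4$ super-Yang-Mills theory, where it involves elliptic functions~\cite{Henn,Schwartz}. We are not aware of such a result for any color component in QCD.

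The goal of this paper is to calculate $\CC_n(z)$ exactly for all $n$. The answer is given by eqs.~\eqref{eq:main}--\eqref{eq:Gsame}, and the NNLO coefficient $\CC_3$ is written out in eq.~\eqref{eq:C3}. This extends one color component of the result of~\cite{Luo} from NLO to all orders. It does not complete the NNLO calculation.

Two earlier all-order calculations are closest to ours. Jamin~\cite{Jamin} summed the same two-chain diagrams for the gluonium correlator, which determines the total width but has no angular information (see~\cite{Boito} for a recent application). Schindler, Stewart and Sun~\cite{Schindler} obtained a one-chain Borel transform of the EEC in $e^+e^-$ annihilation, in the approximation that the detectors do not resolve the quarks of the cut bubble. That approximation serves to probe renormalons. Exact coefficients require the quarks to be resolved, because event shapes are not inclusive over the gluon decay~\cite{Nason}. Here we resolve them on both chains and keep all spin correlations. We use the standard representation of bubble chains by analytically regulated propagators~\cite{Beneke}, and the idea of treating energy correlations in position space~\cite{Hofman,Belitsky}.

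Section~\ref{sec:setup} contains the derivation and section~\ref{sec:results} the results. The endpoint limits are studied in section~\ref{sec:asymptotics} and the large orders in section~\ref{sec:large}. We conclude in section~\ref{sec:summary}. The appendices give the reduction to polylogarithms, checks by sum rules and the extension to a pseudoscalar.

From now on $m_H=1$ and the Higgs momentum is $Q=(1,\vec 0\,)$. We use the Pochhammer symbol $(c)_k=\Gamma(c+k)/\Gamma(c)$ and the abbreviations
\begin{equation}
\FF(b_1,b_2;c;z)=\frac{{}_2F_1(b_1,b_2;c;z)}{\Gamma(c)},\qquad
N(u)=\frac{\Gamma(2+u)}{\Gamma(1-u)},\qquad w=u+v,\qquad r=uv .
\end{equation}

\section{Calculational setup}
\label{sec:setup}

\subsection{Outline}

The terms we want are those that survive for $N_f\to\infty$ at fixed
\begin{equation}
a=\frac{\alpha_s(\mu)N_fT_f}{3\pi}.
\end{equation}
Consider the diagrams for the two-point function of the HEFT operator, whose cuts give $d\Gamma$. Absorb the coupling into the gluon field and sum the one-loop quark bubbles into the gluon propagator. Each dressed propagator, or chain, is then of order $1/N_f$. Gluon self-interactions and quark loops with at least three gluon legs are vertices of order $N_f$. Ghost loops lack this factor and are further suppressed.

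A diagram with $P$ chains and $V$ such vertices scales as $N_f^{V-P}$. Counting line ends gives $2P\ge4+3V$, so $V-P\le-2-V/2$. The leading term therefore comes only from $V=0$ and $P=2$, that is, from $H\to g^*g^*$ with two independent chains. Each chain is cut either on a gluon or on a $q\bar q$ pair.

We show below that the two chains can be replaced by power-law spectral densities with exponents $u$ and $v$. The phase-space integral is then a convolution of homogeneous functions, which a Laplace transform turns into a product.

\subsection{Amplitudes}

The field strength of a gluon is the bivector $k\wedge\varepsilon$. On bivectors we use the product
\begin{equation}
\langle\xi_1\wedge\xi_2|\xi_3\wedge\xi_4\rangle=(\xi_1\!\cdot\xi_3)(\xi_2\!\cdot\xi_4)-(\xi_1\!\cdot\xi_4)(\xi_2\!\cdot\xi_3).
\end{equation}
The $Hgg$ vertex is proportional to $\langle k_1\wedge\varepsilon_1|k_2\wedge\varepsilon_2\rangle$, also off shell. A symmetric tensor $X$ acts on bivectors by
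\begin{equation}
\mathsf D[X]\,(\xi_1\wedge\xi_2)=X\xi_1\wedge\xi_2+\xi_1\wedge X\xi_2 .
\end{equation}
Summing $|k\wedge\varepsilon\rangle\langle k\wedge\varepsilon^*|$ over polarizations gives $-\mathsf D[kk]$, where $kk$ stands for $k^\mu k^\nu$.

Let a gluon with $k^2=s$ decay into $q(p)\,\bar q(k-p)$. Up to terms containing $k^\mu$ or $k^\nu$, which drop out, the quark trace is proportional to $-g^{\mu\nu}-4p^\mu p^\nu/s$. The decay is thus described by
\begin{equation}
\mathsf T(k,p)=-\frac32\Big(\mathsf D[kk]+\frac4s\,|k\wedge p\rangle\langle k\wedge p|\Big).
\end{equation}
This operator is normalized so that its average over the rest-frame decay angles $\Omega^*$ is $-\mathsf D[kk]$. The decay rate at leading $N_f$ is
\begin{equation}
\frac{d\Gamma}{\Gamma_0}=\frac4\pi\,d^4k_1\,\rho(s_1)\rho(s_2)\,
\frac{d\Omega_1^*}{4\pi}\frac{d\Omega_2^*}{4\pi}\;\tr\big[\mathsf T_1\mathsf T_2\big],
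\qquad k_2=Q-k_1,\quad s_i=k_i^2,
\label{eq:rate}
\end{equation}
with both $k_i$ in the forward light cone. Here
\begin{equation}
\rho(s)=-\frac1\pi\,\mathrm{Im}\,\frac{1}{(s+i0)\,[1+\Pi(s+i0)]}
\end{equation}
is the sum over the cuts of a chain, and $\Pi$ is the renormalized quark bubble. The normalization follows from the Born case $\rho(s)=\delta(s)$. There the phase-space volume is $\pi/2$, and $\tr(\mathsf D[k_1k_1]\mathsf D[k_2k_2])=2(k_1\cdot k_2)^2+s_1s_2$ equals $1/2$.

The $Hgg$ vertex has no one-particle-irreducible corrections at leading $N_f$. In terms of renormalized fields its coefficient is therefore $\lambda(\mu)$, and no further counterterm is needed.

\subsection{Summation of the bubble chains}
\label{sec:chains}

The individual cuts have collinear divergences, so we first work in $d=4-2\epsilon$ dimensions with $\epsilon<0$. In the $\overline{\rm MS}$ scheme
\begin{equation}
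\Pi(s)=\frac a\epsilon\big[(-\kappa_\epsilon s)^{-\epsilon}-1\big],\qquad
\lim_{\epsilon\to0}\kappa_\epsilon=\kappa=\frac{e^{-5/3}}{\mu^2}.
\end{equation}
Define the difference quotient $\nabla_uf(u)=[f(u-\epsilon)-f(u)]/(-\epsilon)$. Then $(-\Pi)^m=a^m\nabla_u^m(-\kappa_\epsilon s)^u|_{u=0}$, and hence
\begin{equation}
\rho(s)=\sum_{m\ge0}a^m\,\nabla_u^m\big[\kappa_\epsilon^u\rho_u(s)\big]_{u=0},\qquad
\rho_u(s)=\frac{s^{u-1}}{\Gamma(u)\Gamma(1-u)},\qquad \rho_0(s)=\delta(s).
\label{eq:rhou}
\end{equation}

Integrate the EEC against a smooth function $\varphi(z)$ on $[0,1]$. Let $f_\epsilon(s_1,s_2)$ be the result of all angular integrations at fixed $s_1,s_2$, set to zero outside the physical region. By eq.~\eqref{eq:rhou} we need the difference quotients at $u=v=0$ of $\kappa_\epsilon^wG_\epsilon$, where
\begin{equation}
G_\epsilon(u,v)=\int_0^1ds_1\int_0^1ds_2\,\rho_u(s_1)\rho_v(s_2)\,f_\epsilon(s_1,s_2).
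\end{equation}
This formula also covers the cuts on a gluon. Indeed, at $s_i=0$ the pair is collinear and the weight $\sum E_iE_j\varphi(z_{ij})$ depends only on its total momentum. The angular average then gives the polarization sum of an on-shell gluon.

To take $\epsilon\to0$, we note that $f_\epsilon$ is H\"older continuous with exponent $1/2$, uniformly for small $\epsilon\le0$. This follows from four facts.
\begin{itemize}
\item At fixed decay angles the parton momenta are linear in $k_i^0$, $|\vec k_1|$ and $\sqrt{s_i}$, each of which is H\"older continuous in $(s_1,s_2)$ with exponent $1/2$.
\item The weight $E_iE_j\varphi(z_{ij})$ is a Lipschitz function of the three-momenta.
\item The helicity amplitudes of the vertex are $k_1\cdot k_2$ and $\sqrt{s_1s_2}$, up to signs, and the decay density matrices depend only on the angles.
\item The phase-space factor $|\vec k_1|^{1-2\epsilon}$ vanishes at threshold.
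\end{itemize}
It follows that $f_\epsilon(s_1,0)-f_\epsilon(0,0)=\mathcal O(s_1^{1/2})$, similarly for $s_2$, and
\begin{equation}
|f_\epsilon(s_1,s_2)-f_\epsilon(s_1,0)-f_\epsilon(0,s_2)+f_\epsilon(0,0)|\le C\min(s_1,s_2)^{1/2}\le C(s_1s_2)^{1/4}.
\end{equation}
We subtract the boundary values and add them back using $\int_0^1\rho_u\,ds=\sin(\pi u)/(\pi u)$. This shows that $G_\epsilon$ is holomorphic for $\mathrm{Re}\,u,\mathrm{Re}\,v>-1/4$. By dominated convergence it tends to $G_0$ uniformly near the origin. By Cauchy's formula its difference quotients then tend to the derivatives of $G_0$. In particular, the $\mathcal O(\epsilon)$ parts of the amplitudes leave no finite remainder.

Let $G(u,v;z)$ be the four-dimensional EEC obtained from eq.~\eqref{eq:rate} with the densities $\rho_u(s_1)\rho_v(s_2)$. We have shown that at leading $N_f$, as distributions on $[0,1]$,
\begin{equation}
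\frac1{\Gamma_0}\frac{d\Sigma_H}{dz}=\sum_{n\ge0}a^n\,\BB_n\big[\kappa^wG\big],\qquad
\BB_n[f]=\sum_{m=0}^n\partial_u^m\partial_v^{\,n-m}f\,\Big|_{u=v=0}.
\label{eq:B}
\end{equation}
We may calculate $G$ for $\mathrm{Re}\,u,\mathrm{Re}\,v>1$, where all integrals below converge, and then continue analytically. The two detectors can measure opposite chains, the quark and antiquark of one chain, or a single parton. Accordingly,
\begin{equation}
G=\Go(u,v;z)+\big[\Gs(u,v;z)+S(u,v)\,\delta(z)+(u\leftrightarrow v)\big].
\end{equation}

\subsection{Calculation of the master integrals}

Let $x$ be a forward timelike vector and $n$ a forward null vector. We need the classical Laplace transform over the forward cone (see e.g.~\cite{Faraut}),
\begin{equation}
\int d^4k\,e^{-2k\cdot x}\frac{(k^2)^\alpha}{(n\cdot k)^b}
=\frac\pi2\,\frac{\Gamma(\alpha+1)\Gamma(\alpha+2-b)}{(x^2)^{\alpha+2-b}\,(n\cdot x)^b}.
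\label{eq:M1}
\end{equation}
To verify it, take $x=(1,\vec0\,)$ and $n\cdot k=k^-$, so that $d^4k=\frac\pi2dk^+dk^-dk_\perp^2$. The $k_\perp^2$ integral gives $(k^+k^-)^{\alpha+1}/(\alpha+1)$, and the two remaining integrals are Gamma functions.

We also need one inverse transform. Let $n_i=(1,\vec n_i)$ be the detector directions, so that $n_1\cdot n_2=2z$. The inverse transform, evaluated at $Q=(1,\vec0\,)$, is
\begin{equation}
\frac1{(x^2)^c(n_1\!\cdot x)^{b_1}(n_2\!\cdot x)^{b_2}}\ \longmapsto\
\frac{2}{\pi\,\Gamma(c)}\,\FF(b_1,b_2;b_1+b_2+c-1;z).
\label{eq:M2}
\end{equation}
To see this, write $(n_i\cdot x)^{-b_i}=\int_0^\infty d\omega_i\,\omega_i^{b_i-1}e^{-\omega_in_i\cdot x}/\Gamma(b_i)$. The exponentials shift $Q$ to $Q-\frac12(\omega_1n_1+\omega_2n_2)$. By eq.~\eqref{eq:M1} with $b=0$, the inverse transform is
\begin{equation}
\frac{2}{\pi\,\Gamma(c)\Gamma(c-1)\Gamma(b_1)\Gamma(b_2)}\int d\omega_1d\omega_2\,
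\omega_1^{b_1-1}\omega_2^{b_2-1}(1-\omega_1-\omega_2+z\omega_1\omega_2)^{c-2}.
\end{equation}
The region is $0<\omega_1<1$ and $0<\omega_2<(1-\omega_1)/(1-z\omega_1)$. The $\omega_2$ integral is a Beta function, and the $\omega_1$ integral is then Euler's representation of ${}_2F_1$. This proves eq.~\eqref{eq:M2}.

Factors of $k^\mu$ become $-\frac12\partial^\mu$. If we set $x^2=n\cdot x=1$ after differentiating,
\begin{equation}
\tfrac14\,\partial\partial\,(x^2)^{-c}(n\cdot x)^{-b}=c(c+1)\,xx-\tfrac c2\,g+\tfrac{cb}2(xn+nx)+\tfrac{b(b+1)}4\,nn .
\label{eq:deriv}
\end{equation}
For an unobserved chain this gives
\begin{equation}
\int d^4k\,e^{-2k\cdot x}\rho_v(k^2)\,kk=\frac\pi2\,\frac{N(v)}{(x^2)^{2+v}}\Big[(2+v)\frac{xx}{x^2}-\frac g2\Big].
\label{eq:incl}
\end{equation}

\subsection{Correlations between opposite chains}

A decay product moving along $n=(1,\vec n)$ has energy $E=s/(2n\cdot k)$, and $d\Omega^*=s\,d\Omega/(n\cdot k)^2$. Define
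\begin{equation}
\mathsf E_b(k,n)=-\frac32\,\frac{s^{b-1}}{(n\cdot k)^b}\Big(\mathsf D[kk]+\frac{s}{(n\cdot k)^2}|k\wedge n\rangle\langle k\wedge n|\Big).
\end{equation}
Summed over quark and antiquark, $E\,\mathsf T\,d\Omega^*$ equals $\mathsf E_3\,d\Omega$, and $E^2\,\mathsf T\,d\Omega^*$ equals $\frac12\mathsf E_4\,d\Omega$. There are two ways to assign the detectors to the chains, so
\begin{equation}
\Go=\frac8\pi\int d^4k_1\,\rho_u(s_1)\rho_v(s_2)\,\tr\big[\mathsf E_3(k_1,n_1)\,\mathsf E_3(k_2,n_2)\big].
\label{eq:oppdef}
\end{equation}

By eq.~\eqref{eq:M1}, the scalar factors $\rho_us^{b-1}(n\cdot k)^{-b}$ and $\rho_us^b(n\cdot k)^{-b-2}$ transform into
\begin{equation}
\frac\pi2\frac{\Gamma(u+b-1)}{\Gamma(1-u)}\frac{(x^2)^{-u}}{(n\cdot x)^{b}}
\qquad\text{and}\qquad
\frac\pi2\frac{\Gamma(u+b)}{(u-1)\Gamma(1-u)}\frac{(x^2)^{1-u}}{(n\cdot x)^{b+2}} .
\end{equation}
Applying eq.~\eqref{eq:deriv} and $n\wedge n=0$, we obtain
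\begin{equation}
\int d^4k\,e^{-2k\cdot x}\rho_u\,\mathsf E_b=-\frac{3\pi}4\,\frac{\Gamma(u+b-1)}{\Gamma(1-u)}\,\frac{\mathsf O_b(u,n)}{(x^2)^{1+u}(n\cdot x)^b}.
\label{eq:EO}
\end{equation}
With $x$ and $n$ rescaled to $x^2=n\cdot x=1$, the operator on the right is
\begin{align}
\mathsf O_b={}&\mathsf D\Big[u(u+1)\,xx-\tfrac u2\,g+\tfrac{ub}2(xn+nx)+\big(\tfrac{b(b+1)}4-\tfrac{u+b-1}2\big)nn\Big]\nonumber\\
&+u(u+b-1)\,|x\wedge n\rangle\langle x\wedge n| .
\label{eq:Ob}
\end{align}

Write $n=x+e$, with $e\cdot x=0$ and $e^2=-1$, and let $t,t'$ be orthogonal to $x$ and $e$. For $b=3$, eq.~\eqref{eq:Ob} becomes
\begin{align}
\mathsf O_3(x\wedge e)&=u\;x\wedge e, & \mathsf O_3(x\wedge t)&=\eta_u\,x\wedge t+(2+u)\,e\wedge t,\nonumber\\
\mathsf O_3(t\wedge t')&=-u\;t\wedge t', & \mathsf O_3(e\wedge t)&=-(2+u)\,x\wedge t-\nu_u\,e\wedge t,
\label{eq:O3}
\end{align}
where $\eta_u=2+\frac52u+u^2$ and $\nu_u=2+\frac12u$.

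We call a bivector electric if it contains $x$, and magnetic if it is orthogonal to $x$. Each type forms a three-vector. Let $\Pi_\parallel$ and $\Pi_\perp$ project along and across $\vec e$. The electric block of $\mathsf O_3$ is then $\eta_u\Pi_\perp+u\Pi_\parallel$, and the magnetic block is $-\nu_u\Pi_\perp-u\Pi_\parallel$. Each off-diagonal block is $2+u$ times the cross product with $\vec e$. If $\vartheta$ is the angle between $\vec e_1$ and $\vec e_2$, then
\begin{align}
\tr[\mathsf O_3(u,n_1)\mathsf O_3(v,n_2)]={}&(\eta_u\eta_v+\nu_u\nu_v)(1+\cos^2\vartheta)+\big[v(\eta_u+\nu_u)+u(\eta_v+\nu_v)\big]\sin^2\vartheta\nonumber\\
&+2uv\cos^2\vartheta-4(2+u)(2+v)\cos\vartheta .
\label{eq:trace}
\end{align}
In covariant form $\cos\vartheta=1-2\gamma$, where $\gamma=z\,x^2/(n_1\cdot x\;n_2\cdot x)$. The trace equals $\tau_0+\tau_1\gamma+\tau_2\gamma^2$, with
\begin{align}
\tau_0&=4w(1+w)+(3+5w)\,r+2r^2,\nonumber\\
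\tau_1&=8w(1-w)+(14-6w)\,r-4r^2,\nonumber\\
\tau_2&=32+8w(1+w)-6(1-w)\,r+4r^2 .
\label{eq:tau}
\end{align}
Eq.~\eqref{eq:oppdef} is a convolution, so its Laplace transform in $Q$ is
\begin{equation}
\frac{9\pi}2\,N(u)N(v)\,\frac{\tau_0+\tau_1\gamma+\tau_2\gamma^2}{(x^2)^{2+w}(n_1\!\cdot x)^3(n_2\!\cdot x)^3}.
\label{eq:oppL}
\end{equation}

\subsection{Correlations within one chain}

Now let $k_1=p_1+p_2$ with $p_i=\frac12\omega_in_i$, so that $s_1=z\omega_1\omega_2$. In these variables $d^4k_1\,d\Omega_1^*/(4\pi)$ becomes $\frac\pi2\omega_1\omega_2\,d\omega_1d\omega_2dz$, and the weight is $2E_1E_2=\frac12\omega_1\omega_2$. We average over the decay of the second gluon and use
\begin{equation}
\langle k_1\wedge p_1|\mathsf D[k_2k_2]|k_1\wedge p_1\rangle=-s_1(p_1\cdot k_2)(p_2\cdot k_2).
\end{equation}
This gives
\begin{equation}
\Gs=\int d\omega_1d\omega_2\,(\omega_1\omega_2)^2\rho_u(s_1)\rho_v(s_2)
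\Big[3(p_1\!\cdot k_2)^2+3(p_2\!\cdot k_2)^2+\tfrac32s_1s_2\Big].
\end{equation}
After the Laplace transform in $Q$, the $k_2$ integral is eq.~\eqref{eq:incl} and the $\omega_i$ integrals are Gamma functions. The transform is
\begin{equation}
\frac{3\pi}4\,N(u)N(v)\,(u)_3\,z^{u-1}\,
\frac{(3+u)(2+v)+(2+u)\,v\,\gamma}{(x^2)^{3+v}(n_1\!\cdot x)^{2+u}(n_2\!\cdot x)^{2+u}} .
\label{eq:sameL}
\end{equation}

For the self-correlation we combine $\frac12\mathsf E_4$ with an unobserved chain. By eq.~\eqref{eq:Ob}, the electric and magnetic blocks of $\mathsf O_4$ have traces $7+8u+2u^2$ and $-7-2u$. The operator $\mathsf D$ built from the bracket in eq.~\eqref{eq:incl} equals $1+v$ on electric and $-1$ on magnetic bivectors. Eq.~\eqref{eq:M2} with $b_2=0$ then gives
\begin{equation}
S(u,v)=\frac32\,\frac{N(u)N(v)\,(2+u)}{\Gamma(3+w)\Gamma(6+w)}\Big[(1+v)(7+8u+2u^2)+7+2u\Big].
\label{eq:S}
\end{equation}

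\section{Full analytic results}
\label{sec:results}

We invert eqs.~\eqref{eq:oppL} and \eqref{eq:sameL} with eq.~\eqref{eq:M2}. For every $n\ge1$ and $0<z<1$, the coefficient in eq.~\eqref{eq:series} is
\begin{equation}
\boxed{\ \CC_n(z)=\frac12\Big(\frac23\Big)^n\sum_{m=0}^n\partial_u^m\partial_v^{\,n-m}
\Big[e^{-5w/3}\big(\Go+2\Gs\big)\Big]_{u=v=0}\ }
\label{eq:main}
\end{equation}
where
\begin{align}
\Go&=9\,N(u)N(v)\sum_{j=0}^2\frac{\tau_j\,z^j}{\Gamma(2-j+w)}\,\FF(3+j,3+j;7+j+w;z),
\label{eq:Gopp}\\
\Gs&=\frac32\,\frac{u(1+u)N(u)}{\Gamma(1-v)}\,z^{u-1}\Big[(2+u)(3+u)+v\,z\partial_z\Big]\FF(2+u,2+u;6+2u+v;z),
\label{eq:Gsame}
\end{align}
and the $\tau_j$ are given in eq.~\eqref{eq:tau}. Together with eqs.~\eqref{eq:B} and \eqref{eq:S}, these expressions also fix all delta functions and plus distributions at $z=0$ and $z=1$.

The scale dependence follows from the identity $\BB_n[wf]=(n+1)\BB_{n-1}[f]$. For general $\mu$ one replaces
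\begin{equation}
\CC_n\to\sum_{k=0}^{n-1}\binom{n+1}{k}\Big(-\frac43\log\frac{\mu}{m_H}\Big)^k\CC_{n-k}.
\end{equation}

Appendix~\ref{app:reduction} reduces eq.~\eqref{eq:main} to harmonic polylogarithms (HPLs)~\cite{Remiddi} and proves the following statement. \emph{For every $n$, the function $z^6(1-z)\,\CC_n(z)$ is a linear combination of HPLs of $z$ with indices $0$ and $1$, multiplied by zeta values, of total weight at most $n$. The coefficients are polynomials of degree at most four.} The absence of $\sqrt z$ from $B_{H,N_f^2}$, observed in~\cite{Luo}, therefore persists to all orders. No elliptic functions occur in this color component.

Through NNLO we need the building blocks
\begin{align}
f_1^{(1)}&=\log(1-z),\qquad f_2^{(1)}=\log z,\qquad f_1^{(2)}=\Li_2(z)+\tfrac12\log^2(1-z),\nonumber\\
f_2^{(2)}&=-2\,\Li_2(z)-\log z\log(1-z),\qquad f_3^{(2)}=6\,\Li_2(z)+3\log^2z,\nonumber\\
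f_1^{(3)}&=\Li_3\Big(\!-\frac z{1-z}\Big)-\zeta_2\log(1-z),\nonumber\\
f_2^{(3)}&=16\,\Li_3(z)+\big[6\log(1-z)-14\log z\big]\Li_2(z)+\tfrac83\log^3(1-z)\nonumber\\
&\quad-\log z\log^2(1-z)-3\log^2z\log(1-z).
\end{align}
The first two orders of eq.~\eqref{eq:main} are
\begin{align}
\CC_1={}&\frac{216-390z+201z^2-25z^3}{6(1-z)z^5}+\frac{36-47z+16z^2-z^3}{z^6}\,f_1^{(1)},\\
\CC_2={}&-\frac{7122-12633z+6149z^2-623z^3}{54(1-z)z^5}
-\frac{2(24-42z+17z^2)}{9z^5}\,f_2^{(1)}\nonumber\\
&-\frac{1174-3118z+2799z^2-974z^3+107z^4}{18(1-z)z^6}\,f_1^{(1)}\nonumber\\
&+\frac{2(116-159z+60z^2-5z^3)}{3z^6}\,f_1^{(2)}+\frac{4(1-z)^2(4-z)}{3z^6}\,f_2^{(2)} .
\end{align}
They agree identically with $A_{H,N_f}$ and $B_{H,N_f^2}$ of~\cite{Luo}, which were obtained by integration-by-parts reduction and differential equations. For the comparison, note that the functions used there are $g_1^{(2)}=2f_1^{(2)}+2\zeta_2$ and $g_2^{(2)}=f_2^{(2)}+\zeta_2$.

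The first new coefficient is the $(N_fT_f)^3$ component at NNLO:
\begin{align}
\CC_3={}&\frac{73528-124448z+54068z^2-3165z^3}{162(1-z)z^5}\nonumber\\
&+\frac{2(5878-17347z+18135z^2-7997z^3+1301z^4)}{81(1-z)z^6}\,f_1^{(1)}\nonumber\\
&+\frac{2(1740-3018z+1211z^2)}{81z^5}\,f_2^{(1)}
-\frac{4(408-714z+343z^2-33z^3)}{9(1-z)z^5}\,\zeta_2\nonumber\\
&-\frac{4(1296-3480z+3159z^2-1096z^3+109z^4)}{27(1-z)z^6}\,f_1^{(2)}\nonumber\\
&-\frac{8(1-z)(61-59z+z^2)}{27z^6}\,f_2^{(2)}-\frac{2(24-42z+17z^2)}{27z^5}\,f_3^{(2)}\nonumber\\
&+\frac{8(68-85z+26z^2-z^3)}{3z^6}\,f_1^{(3)}+\frac{4(1-z)^2(4-z)}{9z^6}\,f_2^{(3)} .
\label{eq:C3}
\end{align}
Section~\ref{sec:asymptotics} and appendix~\ref{app:sum} compare the all-order formulas with independent results beyond NLO.

\section{Asymptotics}
\label{sec:asymptotics}

The collinear expansion to any power is given by the hypergeometric series in eqs.~\eqref{eq:Gopp} and \eqref{eq:Gsame}. Only $\Gs$ is singular at $z=0$:
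\begin{equation}
\Gs=u\,z^{u-1}\big[c_0(u,v)+\mathcal O(z)\big],\qquad
c_0=\frac32\,\frac{(1+u)\,\Gamma(4+u)}{\Gamma(1-u)\Gamma(1-v)\Gamma(6+2u+v)}.
\label{eq:coll}
\end{equation}
At NNLO we find, including the first power correction,
\begin{align}
\CC_3={}&\frac1z\Big[\frac1{15}\log^2z-\frac{283}{450}\log z-\frac25\zeta_2+\frac{170893}{81000}\Big]\nonumber\\
&+\frac2{45}\log^2z-\frac9{25}\log z-\frac49\zeta_2+\frac{61033}{30375}+\mathcal O(z\log^2z).
\end{align}
The poles $z^{-5},\dots,z^{-2}$ of the individual terms in eq.~\eqref{eq:C3} cancel in the sum.

In the back-to-back limit $\Gs$ is finite. The connection formula of ${}_2F_1$ gives
\begin{align}
\frac{\Go}{N(u)N(v)}={}&\frac{\Gamma(1-w)}{\Gamma(1+w)}(1-z)^w
\Big[\frac{w\,\tau_2}{64(1-z)}+\frac{(16+6w+w^2)\tau_2}{64}-\frac{\tau_1}{4w}\Big]\nonumber\\
&+\frac9{\Gamma(4+w)^2}\Big[\frac{\tau_0}{1+w}+\frac{\tau_1}{w}-\frac{\tau_2}{1-w}\Big]+\dots,
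\label{eq:b2b}
\end{align}
where the poles at $w=0$ cancel. This formula generates all leading-$N_f$ logarithms at leading and next-to-leading power. For example, the highest logarithm of $\CC_n$ at next-to-leading power is $3(n+1)(2/3)^n\log^n(1-z)$. At NNLO, with $L=\log(1-z)$,
\begin{align}
\CC_3={}&\frac1{1-z}\Big[\frac89L^2-\frac{20}{27}L-\frac{17}{162}\Big]\nonumber\\
&+\frac{32}9L^3+\frac{116}{27}L^2-\frac{488}{81}L-\frac{1520}{27}\zeta_2+157+\mathcal O\big((1-z)L^3\big).
\end{align}

The leading power provides a three-loop check. The hard and soft functions contain no terms $(\alpha_sN_f)^n$ with $n\ge1$. At leading $N_f$, the factorization formula in eq.~(2.14) of~\cite{EMV} therefore reduces to
\begin{equation}
\frac1{\Gamma_0}\frac{d\Sigma_H}{dz}\simeq\frac18\int_0^\infty db^2\,J_0\big(b\sqrt{1-z}\big)\big[J_g^2+J_g'^{\,2}\big],
\end{equation}
where $J_g$ and $J_g'$ are the unpolarized and polarized gluon jet functions. Our result has exactly this form, because
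\begin{gather}
\tau_2=2(4+u+u^2)(4+v+v^2)+2uv(2+u)(2+v),\nonumber\\
\int_0^\infty db^2\,J_0\big(b\sqrt{1-z}\big)\Big(\frac{b^2}4\Big)^{-w}=4\,\frac{\Gamma(1-w)}{\Gamma(w)}(1-z)^{w-1}.
\end{gather}
At $b\mu=2e^{-\gamma_E}$ we can thus read off the coefficients of $(\alpha_sN_f/4\pi)^n$ in the two jet functions, up to the overall sign of $J_g'$:
\begin{equation}
\big\{j_g^{(n)},\,j_g'^{(n)}\big\}=\Big(\frac23\Big)^n\partial_u^n\Big[\tfrac14\,e^{(2\gamma_E-5/3)u}N(u)\,\big\{4+u+u^2,\,-u(2+u)\big\}\Big]_{u=0}.
\end{equation}
This gives
\begin{equation}
j_g^{(1,2,3)}=-\frac5{18},\ \ -\frac{14}{81},\ \ \frac{494}{729}-\frac{32}{27}\zeta_3,
\qquad\quad j_g'^{(1,2)}=-\frac13,\ \ \frac2{27}.
\end{equation}
All five numbers agree with eqs.~(2.23)--(2.25) of~\cite{EMV}.

\section{Large orders and nonperturbative corrections}
\label{sec:large}

Fix $0<z<1$. Since $\FF$ is entire in its parameters, the only singularities of $G$ are the poles of $N(u)N(v)$. The pole at $u=-2$ is absent from $\Gs$, because both terms in eq.~\eqref{eq:Gsame} carry a factor $2+u$.

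For $\Go$ we use $1/\Gamma(v-j)=(-1)^jj!\,v+\mathcal O(v^2)$ and the values $(\tau_0,\tau_1,\tau_2)=(8,-48,48)$ at $(u,v)=(-2,0)$. The residue at $u=-2$ is then $vR(z)+\mathcal O(v^2)$, with
\begin{equation}
R(z)=36\big[\FF(3,3;5;z)+6z\,\FF(4,4;6;z)+12z^2\,\FF(5,5;7;z)\big]>0 .
\end{equation}

The function $(2+u)(2+v)G$ is holomorphic for $|u|,|v|<3$. The Taylor coefficients of total degree $n$ of $e^{-5w/3}G$ are therefore $\mathcal O(2^{-n})$, and the terms of $\BB_n$ with $2\le m\le n-2$ sum to $\mathcal O(2^{-n}(n-2)!)$. The terms $m=0$ and $m=n$ are exponentially smaller, because $G(u,0;z)$ has no pole at $u=-2$. The terms $m=1$ and $m=n-1$ dominate and give
\begin{equation}
\CC_n(z)=(-1)^{n-1}\,\frac{(n-1)!}{3^n}\,e^{10/3}R(z)\,\big[1+\mathcal O(1/n)\big].
\end{equation}

At leading $N_f$ we have $a=-\beta_0\alpha_s/(4\pi)$, so the conventional Borel variable is $-u$. The first renormalon of this color component thus lies at $2$, which corresponds to a correction of order $\Lambda_{\rm QCD}^4/m_H^4$. The linear renormalon found for $e^+e^-$ annihilation~\cite{Schindler} does not appear. This is natural, since soft emission from a hard gluon costs a factor $C_A$. For this reason the replacement $N_fT_f\to-\frac34\beta_0$ in eq.~\eqref{eq:series} should not be taken as an estimate of the full higher-order corrections.

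\section{Summary}
\label{sec:summary}

We have calculated the leading-$N_f$ component of the Higgs EEC at every order in $\alpha_s$ and at all angles. The result is a generating function of two variables whose expansion contains only harmonic polylogarithms. Its third order is the $N_f^3$ part of the NNLO correction, eq.~\eqref{eq:C3}.

The formulas reproduce the leading-$N_f$ terms of the LO and NLO distributions~\cite{Luo}, the three-loop back-to-back jet function~\cite{EMV}, the NLO bulk integral~\cite{DMZ} and the N$^4$LO width~\cite{Herzog}. They also satisfy the momentum sum rule to all orders.

The remaining color components at NNLO are still open. They are needed for phenomenology, since the leading-$N_f$ term is not expected to dominate at $N_f=5$. For such a calculation, analytic or numerical, eq.~\eqref{eq:C3} supplies one component exactly and a test at every angle.

\appendix

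\section{Reduction to polylogarithms}
\label{app:reduction}

In this appendix $y=(1-z)/z$, so that $z\partial_z=-(1+y)\partial_y$, and $\sigma=2u+v$.

\subsection{Opposite chains}

Define
\begin{equation}
h(z)=\Gamma(4+w)\,\FF(1,1;5+w;z)=\int_0^1dt\,\frac{(1-t)^{3+w}}{1-zt}.
\end{equation}
Its derivatives $h^{(k)}=k!^2\,\Gamma(4+w)\,\FF(1+k,1+k;5+k+w;z)$ with $k=2,3,4$ are the functions in eq.~\eqref{eq:Gopp}. Expanding the integral in $1/y$ shows that $zh$ equals $y^3\Phi$ minus its polynomial part, where
\begin{equation}
\Phi=\sum_{m\ge1}\frac{(-y)^{-m}}{m+w}=\sum_{k\ge0}(-w)^k\,\Li_{k+1}\Big(\!-\frac z{1-z}\Big),\qquad
z\partial_z\Phi=-\frac{1+w(1+y)\Phi}{y}.
\end{equation}
Repeated differentiation gives, for $k=2,3,4$,
\begin{equation}
z^{k+1}h^{(k)}=(-1)^k\{P_k\Phi\},\qquad P_k=\sum_{i=0}^k\binom ki(4+w-i)_k\,y^{3-i}.
\end{equation}
The braces remove the powers $y^2,y,1,y^{-1}$ from the large-$y$ expansion. Indeed, the terms without $\Phi$ contain only these powers, and they are fixed by the fact that the left side is $\mathcal O(y^{-3})$. Hence
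\begin{equation}
\Go=\frac{9\,N(u)N(v)}{z^3\,\Gamma(2+w)\Gamma(4+w)}
\Big\{\Big[\frac{\tau_0}4P_2-\frac{(1+w)\tau_1}{36}P_3+\frac{w(1+w)\tau_2}{576}P_4\Big]\Phi\Big\}.
\label{eq:oppred}
\end{equation}

\subsection{Same chain}

Let $F_0={}_2F_1(u,u;1+\sigma;z)$ and $M=zF_0'/u^2$. The hypergeometric equation reads
\begin{equation}
F_0'=\frac{u^2}zM,\qquad M'=\frac{F_0}{1-z}-\Big(\frac\sigma z+\frac v{1-z}\Big)M,\qquad F_0(0)=1,\quad M(0)=0.
\label{eq:ode}
\end{equation}
By iteration, the terms of degree $k$ in $(u,v)$ are HPLs of weight $k$ in $F_0$ and of weight $k+1$ in $M$:
\begin{align}
F_0&=1+u^2H_{0,1}+\dots,\nonumber\\
M&=H_1-\sigma H_{0,1}-vH_{1,1}+\sigma^2H_{0,0,1}+\sigma vH_{0,1,1}+(u^2+\sigma v)H_{1,0,1}+v^2H_{1,1,1}+\dots
\end{align}

We apply the contiguous relation
\begin{equation}
(c-u)^2\,\FF(u,u;c+1;z)=\big[(1-z)\partial_z+c-2u\big]\FF(u,u;c;z)
\end{equation}
three times and differentiate twice. With $D_k=(1-z)\partial_z+v+k$, which obeys $\partial_zD_k=D_{k-1}\partial_z$, this gives
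\begin{equation}
\FF(2+u,2+u;6+\sigma;z)=\frac{\partial_zD_2D_1D_0\,(M/z)}{(1+u)^2\,[(1+w)_3]^2\,\Gamma(1+\sigma)} .
\label{eq:samered}
\end{equation}
By eq.~\eqref{eq:ode} the numerator equals $(\alpha F_0+\beta M)/z^2$, where
\begin{align}
\alpha&=(1+u)^2\big[1+v-2(3+\sigma)y\big]-(2+\sigma)_3\,y^2,\nonumber\\
\beta&=u^2(1+u)^2\,y+(2+\sigma)_2\big[(3+v)(1+\sigma)+3u^2\big]y^2+(1+\sigma)_4\,y^3 .
\end{align}
Since $\beta$ is divisible by $y$, the operator $z\partial_z$ in eq.~\eqref{eq:Gsame} again produces polynomials in $y$ of degree at most three.

\subsection{Function space and the NNLO coefficient}

Both contributions are $z^{-3}$ times combinations of $y^{-1},\dots,y^3$ with transcendental coefficients. After multiplication by $z^6(1-z)$, the rational factors are polynomials of degree at most four.

The square bracket in eq.~\eqref{eq:oppred} and the prefactor in eq.~\eqref{eq:Gsame} vanish at $u=v=0$. Thus $\CC_n$ involves $\Phi$, $z^uF_0$, $z^uM$ and the Gamma functions only through total degree $n-1$, which means weight at most $n$. Euler's constant cancels between the Gamma functions, and $\Li_k(-z/(1-z))$ is a combination of HPLs of $z$ with indices $0,1$. This proves the statement in section~\ref{sec:results}.

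For $n=3$ we use $\BB_3[u^3]=\BB_3[v^3]=6$ and $\BB_3[u^2v]=\BB_3[uv^2]=2$. We also use
\begin{align}
H_{1,0,1}&=H_1\Li_2(z)-2H_{0,1,1},\nonumber\\
H_{0,1,1}&=\Li_3\Big(\!-\frac z{1-z}\Big)+\Li_3(z)+H_1\Li_2(z)+\tfrac16H_1^3,
\end{align}
where $H_1=-\log(1-z)$. The two contributions are listed in table~\ref{tab:C3}. Their sum is eq.~\eqref{eq:C3}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|rrrrr}
 & function & $y^{-1}$ & $1$ & $y$ & $y^2$ & $y^3$\\\hline
$\Go$ & $1$ & $-17/2$ & $37604/3$ & $51418$ & $47368$ & $0$\\
 & $f_1^{(1)}$ & $-60$ & $-512$ & $3072$ & $15168$ & $13264$\\
 & $f_1^{(2)}$ & $144$ & $408$ & $-6012$ & $-21600$ & $-16824$\\
 & $\zeta_2$ & $-144$ & $-4896$ & $-19008$ & $-17280$ & $0$\\
 & $f_1^{(3)}$ & $0$ & $1728$ & $12960$ & $27648$ & $17280$\\\hline
$2\Gs$ & $1$ & $0$ & $1030/3$ & $-3350$ & $-10604$ & $0$\\
 & $f_1^{(1)}$ & $0$ & $0$ & $-348$ & $-2838$ & $-1508$\\
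 & $f_2^{(1)}$ & $0$ & $-134$ & $924$ & $3480$ & $0$\\
 & $f_1^{(2)}$ & $0$ & $0$ & $72$ & $1152$ & $1272$\\
 & $f_2^{(2)}$ & $0$ & $0$ & $-72$ & $-1512$ & $-1464$\\
 & $f_3^{(2)}-18\zeta_2$ & $0$ & $6$ & $-36$ & $-144$ & $0$\\
 & $f_2^{(3)}-18f_1^{(3)}$ & $0$ & $0$ & $0$ & $108$ & $144$
\end{tabular}
\caption{Contributions to $81z^3\,\CC_3(z)$. Each entry multiplies the function in its row and the power of $y$ in its column.}
\label{tab:C3}
\end{table}

\section{Total width and sum rules}
\label{app:sum}

For two unobserved chains, eq.~\eqref{eq:incl} gives the trace $3[(1+u)(1+v)+1]$. The leading-$N_f$ part of $K$ is therefore $\sum_na^n\BB_n[\kappa^w\KK]$, with
\begin{equation}
\KK(u,v)=\frac{6\,N(u)N(v)\,(2+w+r)}{\Gamma(3+w)\Gamma(4+w)} .
\end{equation}
This inclusive series is not new~\cite{Jamin}, but it tests eq.~\eqref{eq:B}. At $\mu=m_H$ the coefficients of $(\alpha_sN_f/4\pi)^n$ for $n=1,\dots,4$ are
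\begin{gather}
-\frac{14}3,\qquad\frac{508}{27}-\frac83\zeta_2,\qquad-\frac{57016}{729}+\frac{224}9\zeta_2+\frac{64}{27}\zeta_3,\nonumber\\
\frac{773024}{2187}-\frac{40640}{243}\zeta_2-\frac{2240}{81}\zeta_3+\frac{64}9\zeta_2^2 ,
\end{gather}
in agreement with eqs.~(3.2)--(3.5) of~\cite{Herzog}.

The momentum sum rule~\cite{Korchemsky} tests the angular dependence at all orders. Since $2z_{ij}E_iE_j=p_i\cdot p_j$, the first moments of $2\Gs$ and $2\Go$ are the rates weighted with $s_1$ and $1-s_1-s_2$. Using $s\rho_u=-\rho_{u+1}$, we must have
\begin{align}
2\int_0^1dz\,z\,\Gs&=-\KK(u+1,v),\nonumber\\
2\int_0^1dz\,z\,\Go&=\KK(u,v)+\KK(u+1,v)+\KK(u,v+1).
\label{eq:sumrule}
\end{align}
On the other hand, eq.~\eqref{eq:Gsame} can be integrated with Gauss's summation theorem, and eq.~\eqref{eq:Gopp} by parts in terms of $h$. The results are
\begin{align}
2\int_0^1dz\,z\,\Gs&=\frac{3N(u)N(v)}{\Gamma(4+w)\Gamma(5+w)}\,u(2+u)\big[(3+u)(2+v)+(1+u)v\big],\nonumber\\
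2\int_0^1dz\,z\,\Go&=\frac{3N(u)N(v)}{\Gamma(4+w)\Gamma(5+w)}\Big[3\tau_0+2\tau_1+\frac32\tau_2\Big].
\end{align}
The last bracket equals $48+40w+8w^2+28r+12rw+4r^2$. Both relations in eq.~\eqref{eq:sumrule} hold identically in $u$ and $v$.

Finally we test the contact terms. By eqs.~\eqref{eq:S}, \eqref{eq:coll} and \eqref{eq:b2b}, at order $a^2$ and $\mu=m_H$ they are
\begin{equation}
\Big(\frac{274091}{12000}-\frac{33}{10}\zeta_2\Big)\delta(z)-\frac{17}{96}\,\delta(1-z).
\end{equation}
The total at this order is $\frac{127}3-6\zeta_2$. The difference is the integral of the distribution with all delta functions and plus distributions removed. In units of $(\alpha_sN_f/4\pi)^2$ it equals $\frac{4371}{500}-\frac65\zeta_2$, in agreement with eq.~(24) of~\cite{DMZ}.

\section{Pseudoscalar decay}

For the operator $\mathrm{Tr}(G^{\mu\nu}\tilde G_{\mu\nu})$, the trace in eq.~\eqref{eq:rate} becomes $\tr[\mathsf T_1\!*\!\mathsf T_2*]$, where $*$ is the Hodge dual. In $d$ dimensions we replace the product of two Levi-Civita tensors by a determinant of metric tensors. The argument of section~\ref{sec:chains} then applies with the helicity amplitude $k_1\cdot k_2$ replaced by $|\vec k_1|$ and no longitudinal amplitude.

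The map $\mathsf O\to*\,\mathsf O\,*$ exchanges the electric and magnetic blocks and reverses their signs. It leaves the off-diagonal blocks of eq.~\eqref{eq:O3} unchanged. Thus $\eta_v\leftrightarrow\nu_v$ in eq.~\eqref{eq:trace}, which amounts to
\begin{equation}
(\tau_0,\tau_1,\tau_2)\to(\tau_0,\tau_1,\tau_2)-r\,(2+u)(2+v)\,(2,-4,4)
\end{equation}
in eq.~\eqref{eq:Gopp}.

For an unobserved chain, $*\,\mathsf D[kk]\,*=\mathsf D[kk]-s$. Together with $\tr\,\mathsf T=-3s$, this reverses the sign of the $s_1s_2$ term in $\Gs$. Hence $v\,z\partial_z\to-v\,z\partial_z$ in eq.~\eqref{eq:Gsame}. The bracket in eq.~\eqref{eq:S} becomes $7+8u+2u^2+(1+v)(7+2u)$.

With these replacements, eq.~\eqref{eq:main} gives the leading-$N_f$ EEC of a pseudoscalar to all orders. Every change is proportional to $uv$, so the two distributions first differ at NLO.

\end{document}
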